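\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\square$\medskip}

\def\eps{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\etamax}{\eta^\star}
\newcommand{\etamin}{\eta_\star}
\newcommand{\lmax}{\|\lambda\|}

\begin{document}

\title{The blow-up law for backward stochastic differential equations with singular terminal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the solutions of a BSDE with terminal value $+\infty$ explode, for every monotone $C^1$ nonlinearity satisfying the Osgood condition, when the coefficient is driven by a non-degenerate diffusion. The time to maturity is asymptotically a deterministic function of the diffusion and of the solution, and this function solves a first-order Hamilton--Jacobi equation. The usual approximation by an ODE with frozen coefficient is valid if and only if a local form of the Keller--Osserman condition holds. It fails for weakly superlinear generators and for optimal liquidation under entropic model uncertainty, where we identify the true limits.
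\end{abstract}

\section{Introduction}

We are interested in the {\it rate of explosion} at time $T$ of the solutions of the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
-dY_t=\Big[\frac{f(Y_t)}{\eta_t}+\theta|Z_t|^{1+\alpha}+\lambda_t\Big]dt-Z_t\,dW_t,\qquad \lim_{t\to T}Y_t=+\infty .
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and $\theta\ge0$ and $\alpha\in(0,1]$ are constants. Our results are new already for $\theta=0$.

Singular terminal values were introduced by Popier \cite{P}. They encode a terminal state constraint. For $\theta=0$, $f(y)=-y^{1+\beta}/\beta$ and $p=1+1/\beta$, the quantity $Y_0|\Xi_0|^p$ is the minimum of
\begin{equation}\label{eq:cost}
\bE\int_0^T\big(\eta_t^{p-1}|\dot\Xi_t|^p+\lambda_t|\Xi_t|^p\big)dt
\end{equation}
over the positions $\Xi$ that are liquidated at time $T$ \cite{AJK,KP}. The term in $Z$ appears when the trader is uncertain about the law of the price impact $\eta$ \cite{HXZ}. In both problems the optimal speed of trading is a function of $Y_t$ and $\eta_t$, so the explosion of $Y$ dictates how the position is closed.

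\bigskip
Throughout we work under the following conditions, which are the standing assumptions of Graewe and Popier \cite{GP}.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} {\it $\eta$ and $\lambda$ are progressively measurable, with $0<\etamin\le\eta_t\le\etamax$ and $0\le\lambda_t\le\lmax$.}
\item\label{A2} {\it $g:=-f$ is non-decreasing and of class $C^1$ on $[0,\infty)$, and $g(0)=0$.}
\item\label{A3} {\it (Osgood condition) $G(y):=\int_y^\infty dz/g(z)$ is finite for every $y>0$.}
\end{enumerate}
We write $\phi=G^{-1}$ and $\tau=T-t$. If $\eta$ is constant and $\lambda=0$, then $\phi(\tau/\eta)$ solves \eqref{eq:bsde}. Freezing the coefficient therefore suggests the {\it local law}
\begin{equation}\label{eq:local}
\tau\sim\eta_t\,G(Y_t)\qquad\text{as }t\to T .
\end{equation}

All the expansions that we know of start from this guess. Graewe, Horst and S\'er\'e \cite{GHS} treat powers in a Markovian model. For $\theta=0$ and an It\^o process $\eta$, it is shown in \cite{GP} that $\phi(A_t)\le Y_t\le C\phi(A_t)$ near $T$, where $A_t=\bE[\int_t^Tds/\eta_s\,|\,\mathcal F_t]$. There $f$ is concave and, among other conditions, $v\phi''(v)/\phi'(v)$ is bounded near $0$. As the authors point out, this excludes $f(y)=-(1+y)\log^q(1+y)$ for every $q>1$. Ackermann, Kruse and Popier \cite{AKP} expand $Y$ around $\phi(\tau/\eta_t)$ for a class of concave generators, and use the expansion to start a numerical scheme. For $\theta>0$ and the power generator above, Horst, Xia and Zhou \cite{HXZ} obtain \eqref{eq:local} when $\beta>\alpha$, and solve the control problem when $\beta>2\alpha$. The basic case of linear price impact and entropic penalty, $\alpha=\beta=1$, lies outside these ranges.

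\medskip
Our main result, Theorem \ref{thm:main}, gives the {\it blow-up law for every $f$ satisfying} \ref{A2} {\it and} \ref{A3}. If $\eta_t=\eta(X_t)$ for a non-degenerate diffusion $X$, then every solution of \eqref{eq:bsde} satisfies
\begin{equation}\label{eq:law}
\tau\sim\Theta(X_t,Y_t),
\end{equation}
where $\Theta(x,y)$ solves a first-order Hamilton--Jacobi equation in which the level $y$ plays the role of time. The Hamiltonian is computed from a scalar ODE. No concavity, doubling or regular variation of $f$ is assumed.

From \eqref{eq:law} we derive a {\it necessary and sufficient condition} for the local law (Theorem \ref{thm:regimes}). For $\theta=0$ it reads
$$\lim_{u\to0}\int_{\phi(u)}^{\phi(u/2)}\Big(\int_0^yg(z)dz\Big)^{-1/2}dy=0 .$$
This is a local form of the Keller--Osserman condition \cite{K,O}, which requires the same integrand to be integrable at infinity. For critical generators, $\tau/G(Y_t)$ converges to $w(X_T)$, where $w$ solves a stationary Hamilton--Jacobi equation. For weaker ones it converges to $\sup\eta$, wherever $X_T$ is. The logarithmic generator is critical for $q=2$, and the robust liquidation problem is critical for $\alpha=\beta$.

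We add two extensions. When $\eta$ is a general It\^o process, our condition still implies the local law. Moreover $Y_t/\phi(A_t)\to1$ for a class of generators strictly larger than that of \cite{GP} (Theorem \ref{thm:ito}). We also solve the robust liquidation problem for all $\alpha\in(0,1]$ and $\beta>0$. For $\beta\le\alpha$, the optimal position in general vanishes faster than linearly at $T$ (Proposition \ref{prop:liq}).

\medskip
Several ingredients come from earlier work. For the homogeneous heat equation with absorption, the gap between the Osgood and Keller--Osserman conditions is studied in \cite{NV}. A Hamilton--Jacobi limit for the {\it source} term $(1+y)\log^2(1+y)$ is proved in \cite{GV}. Travelling waves are used as changes of variable in front propagation \cite{BSS}. Our doubling of variables borrows from the perturbed test function method \cite{E} and from the treatment of Hamiltonians that are irregular in time \cite{I}, and Lemma \ref{lem:contact} adapts an argument for stochastic targets \cite{ST}. The new difficulty is that a general $f$ has no scaling limit, so there is no fixed limit equation. We compare $Y$ with $\Theta$ directly, by estimates that use only the monotonicity of $f$.

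\bigskip
Section \ref{sect:bsde} contains a priori estimates and the existence of a solution. In Section \ref{sect:main} we state the two main theorems, give examples, study the Hamiltonian and carry out the proofs. The extensions are in Section \ref{sect:ext}. The letters $c$ and $C$ stand for positive constants whose values may change.

\section{BSDEs with singular terminal condition}\label{sect:bsde}

Set $h(z)=\theta z^{1+\alpha}$ and $K=2\max(\etamax,1/\etamin)$. By \ref{A2}, $G(0+)=\infty$. Hence $\phi$ is a decreasing convex $C^2$ bijection of $(0,\infty)$, with $\phi'=-g\circ\phi$. Note also that $y/g(y)\le2G(y/2)\to0$ as $y\to\infty$.

\begin{Def}
A solution of \eqref{eq:bsde} is a progressively measurable pair $(Y,Z)$ such that $Y$ is continuous and non-negative, $Y_t\to\infty$ a.s.\ as $t\to T$, and on each $[0,T-\eps]$ the process $Y$ is bounded, $Z$ is square integrable and the equation holds.
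\end{Def}

For $\theta=0$ the boundedness of $Y$ follows from the integrability required in \cite{GP}. We call {\it drift} and {\it volatility} of an It\^o process $\Delta$ the coefficients of $dt$ and $dW_t$, and denote the latter by $Z^\Delta$.

\begin{Lem}\label{lem:comp}
Let $\Delta$ be an It\^o process on $[t_0,t_1)$ such that $\Delta^+$ is bounded and tends to $0$ a.s.\ at $t_1$. If its drift is at least $-C(|Z^\Delta|+|Z^\Delta|^2)$ on $\{\Delta>0\}$, then $\Delta\le0$.
\end{Lem}
\begin{proof}
A Girsanov transformation with bounded kernel adds $C|Z^\Delta|$ to the drift. Under the new measure, the It\^o--Tanaka formula shows that $(e^{2C\Delta}-1)^+$ is a bounded submartingale, and its limit is $0$.
\end{proof}

\begin{Lem}\label{lem:apriori}
Let $(Y,Z)$ be a solution. If $V\ge0$ is an It\^o process on $[t_0,T]$ with drift at most $-1/\eta$, then $Y\ge\phi(V)$ on $[t_0,T)$. Moreover
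\begin{equation}\label{eq:apriori}
\phi(\tau/\etamin)\le Y_t\le\phi(\tau/\etamax)+\lmax\tau .
\end{equation}
\end{Lem}
\begin{proof}
As $\phi$ is convex, the drift of $\phi(V+\eps)-Y$ is at least $[g(\phi(V+\eps))-g(Y)]/\eta$. Apply Lemma \ref{lem:comp} and let $\eps\to0$. The choice $V=\tau/\etamin$ gives the lower bound. The process $Y-\lmax\tau-\phi((\tau-\eps)/\etamax)$ has drift at least $-h(|Z|)$ where it is positive, so Lemma \ref{lem:comp} on $[0,T-\eps)$ gives the upper bound.
\end{proof}

Put $\widetilde Y_t=Y_t-\lmax\tau$. For small $\tau$ we get, with deterministic error terms,
\begin{equation}\label{eq:rough}
0\le G(\widetilde Y_t)-G(Y_t)\le\frac{\lmax\tau}{g(\widetilde Y_t)}=o(\tau),\qquad
\etamin\le\frac{\tau}{G(Y_t)}\le\etamax+o(1).
\end{equation}

\begin{Prop}\label{prop:exist}
Under {\rm\ref{A1}} to {\rm\ref{A3}}, the BSDE \eqref{eq:bsde} has a solution.
\end{Prop}
\begin{proof}
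We use the standard penalization. Let $h^*(\vartheta)=\sup_z(\vartheta\cdot z-h(|z|))$ and $h_n(z)=\max_{|\vartheta|\le n}(\vartheta\cdot z-h^*(\vartheta))$. The functions $h_n$ are non-negative and Lipschitz, and increase to $h(|z|)$. Let $(Y^n,Z^n)$ be the bounded solution with $h_n$ in place of $h$ and terminal value $n$. By comparison $Y^n$ increases with $n$, and as in Lemma \ref{lem:apriori},
$$\phi(G(n)+\tau/\etamin)\le Y^n_t\le\phi(\tau/\etamax)+\lmax\tau .$$
A uniformly bounded monotone sequence of solutions, whose generators have uniformly quadratic growth and converge locally uniformly, converges to a solution of the limit equation \cite{Ko,BH}. We apply this on each $[0,T-\eps]$.
\end{proof}

\section{Blow-up law: the main result}\label{sect:main}

In this section the coefficient is a function of a factor process.
\begin{enumerate}[label=\textbf{(H)}]
\item\label{H} {\it $\eta_t=\eta(X_t)$, where $X$ is an $\bR^k$-valued It\^o process on $[0,T]$ with
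$$dX_t=b_t\,dt+\sigma(X_t)\,dW_t .$$
The functions $\eta$ and $\sigma$ are bounded and Lipschitz, $\sigma\sigma^\top$ is uniformly positive definite, and $|b_t|\le B(X_t)$ for a continuous function $B$. We take $\etamin=\inf\eta>0$ and $\etamax=\sup\eta$.}
\end{enumerate}
The processes $b$ and $\lambda$ need not be Markovian. We fix a Lipschitz constant $\ell\ge1$ of $\eta$.

To guess the result, suppose that $\eta\equiv a$, $\lambda=0$ and $X=\sigma W$ with constant $\sigma$. A travelling wave $Y_t=U(\tau-p\cdot X_t)$ with $U'=-P(U)$ follows the dynamics \eqref{eq:bsde} if, for $r=|\sigma^\top p|$,
\begin{equation}\label{eq:wave}
\cW_r[P]:=\tfrac12r^2PP'+P+h(rP)=g/a .
\end{equation}
Let $P(\cdot\,;a,r)$ be the solution of \eqref{eq:wave} that vanishes at $0$ and is positive on $(0,\infty)$ (see Lemma \ref{lem:wave}), and set
$$H(y;a,r)=\frac1{P(y;a,r)},\qquad\cH(y,x,p)=H\big(y;\eta(x),|\sigma(x)^\top p|\big).$$
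Along the wave, $\tau$ is a function of $(X_t,Y_t)$ with gradient $p$ in $x$ and derivative $-H$ in $y$. We make the ansatz $\tau=\Theta(X_t,Y_t)$ and require $\Theta$ to be tangent to a wave at every point. This leads to
\begin{equation}\label{eq:HJ}
-\partial_y\Theta=\cH(y,x,\nabla_x\Theta)\quad\text{on }\bR^k\times(0,\infty),\qquad\Theta(x,\infty)=0 .
\end{equation}
The equation is understood in the viscosity sense, with time variable $-y$.

\begin{Thm}\label{thm:main}
Assume {\rm\ref{A1}} to {\rm\ref{A3}} and {\rm\ref{H}}. Equation \eqref{eq:HJ} has a unique continuous solution such that $\Theta/G$ is bounded. It satisfies $\eta G\le\Theta\le\etamax G$ and
\begin{equation}\label{eq:strict}
\Theta(x,y)-\Theta(x,y')\ge\etamin\big(G(y)-G(y')\big)\qquad\text{for }y<y' .
\end{equation}
For every solution $(Y,Z)$ of \eqref{eq:bsde}, a.s.
$$\lim_{t\to T}\frac{\Theta(X_t,Y_t)}{T-t}=1 .$$
For each $\rho>0$, the convergence is uniform on the events $\{|X_t|\le\rho\}$.
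\end{Thm}

By \eqref{eq:strict} the law can be inverted: if $\widehat Y_t$ is defined by $\Theta(X_t,\widehat Y_t)=\tau$, then $G(Y_t)\sim G(\widehat Y_t)$.

To describe $\Theta$, let $\zeta$ be the positive solution of $\frac12\zeta\zeta'+h(\zeta)=g$ with $\zeta(0)=0$. For $\theta=0$ this is $\zeta(y)=2(\int_0^yg)^{1/2}$. Define
$$D_\kappa(u)=\int_{\phi(u)}^{\phi(\kappa u)}\frac{dy}{\zeta(y)},\qquad0<\kappa<1 .$$

\begin{Thm}\label{thm:regimes}
Under the same assumptions, every solution of \eqref{eq:bsde} has a.s.\ the following behaviour as $t\to T$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $D_{1/2}(u)\to0$ as $u\to0$, then $\tau/G(Y_t)\to\eta(X_T)$. If not, and if $\eta$ is $C^1$, then $\limsup\tau/G(Y_t)>\eta(X_T)$ on $\{\nabla\eta(X_T)\ne0\}$.
\item Suppose that $G^2g'\to c_1$ and $\theta G^{1+\alpha}g^\alpha\to c_2$ at infinity, with $0<c_1+c_2<\infty$. Then $\tau/G(Y_t)\to w(X_T)$, where $w$ is the unique viscosity solution with $\eta\le w\le\etamax$ of
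\begin{equation}\label{eq:w}
\frac1\eta-\frac1w-\frac{c_1}2\Big(\frac{|\sigma^\top\nabla w|}{w}\Big)^2-c_2\Big(\frac{|\sigma^\top\nabla w|}{w}\Big)^{1+\alpha}=0 .
\end{equation}
If $\eta$ is $C^1$, then $w>\eta$ on $\{\nabla\eta\ne0\}$.
\item If $D_\kappa(u)\to\infty$ as $u\to0$ for every $\kappa\in(0,1)$, then $\tau/G(Y_t)\to\etamax$.
\end{enumerate}
\end{Thm}

\subsection{Examples}\label{ssect:examples}

\begin{itemize}
\item {\it Keller--Osserman case.} If $\int^\infty dy/\zeta(y)<\infty$, the local law holds. For $\theta=0$ this covers every $f$, however irregular, with $g(y)\ge y\log^qy$ at infinity for some $q>2$.

\item {\it Logarithmic case:} $\theta=0$ and $g(y)=(1+y)\log^q(1+y)$ with $q>1$. Then $G(y)=\log^{1-q}(1+y)/(q-1)$ and $\zeta(y)\asymp y\log^{q/2}y$. Hence $D_\kappa(u)\asymp(\log\phi(u))^{1-q/2}$, and $G^2g'\to1$ if $q=2$. Therefore
$$\lim_{t\to T}(q-1)(T-t)(\log Y_t)^{q-1}=\begin{cases}\eta(X_T)&\text{if }q>2,\\ w(X_T)&\text{if }q=2,\\ \etamax&\text{if }q<2,\end{cases}$$
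where $w^2/\eta-w-\frac12|\sigma^\top\nabla w|^2=0$.

\item {\it Power case:} $\theta>0$ and $g(y)=y^{1+\beta}/\beta$, so that $G(y)=y^{-\beta}$. Let $\gamma=\min\{1+\beta/2,(1+\beta)/(1+\alpha)\}$. Comparison with multiples of $y^\gamma$ on $[1,\infty)$ gives $\zeta(y)\asymp y^\gamma$, hence $D_\kappa(u)\asymp\phi(u)^{1-\gamma}$. Therefore
\begin{equation}\label{eq:power}
\lim_{t\to T}(T-t)Y_t^\beta=\begin{cases}\eta(X_T)&\text{if }\beta>\alpha,\\ w(X_T)&\text{if }\beta=\alpha,\\ \etamax&\text{if }\beta<\alpha,\end{cases}
\end{equation}
where $w$ solves \eqref{eq:w} with $c_1=0$ and $c_2=\theta\beta^{-\beta}$.
\end{itemize}

\subsection{Properties of the Hamiltonian}

\subsubsection{On the travelling waves}

We have $H(y;a,0)=a/g(y)$. The effect of the gradient is measured by
$$E(y,r)=H(y;1,r)-1/g(y).$$
To a wave $\bar P=P(\cdot\,;\bar a,\bar r)$ we associate $N(s)=\frac12s^2\bar P\bar P'+h(s\bar P)$, which is also a function of $y$. For any positive $C^1$ function $\chi$,
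\begin{equation}\label{eq:N}
\bar P+N(\bar r)=g/\bar a,\qquad\cW_r[\chi\bar P]=\chi\bar P+N(\chi r)+\tfrac12r^2\bar P^2\chi\chi' .
\end{equation}

\begin{Lem}\label{lem:wave}
For $a>0$ and $r\ge0$, the function $P(\cdot\,;a,r)$ exists, is unique, non-decreasing and $C^1$ on $(0,\infty)$. In particular $N(s)/s$ is non-negative and non-decreasing in $s$. The function $H$ is continuous and non-decreasing in $a$ and $r$, while $H/a$ is non-increasing in $a$ and $H/r$ is non-increasing in $r$. For $a\in[1/K,K]$,
\begin{equation}\label{eq:HE}
0\le E(y,r/K)\le\frac{H(y;a,r)}a-\frac1{g(y)}\le E(y,Kr).
\end{equation}
\end{Lem}
\begin{proof}
For $r>0$, \eqref{eq:wave} is an ODE for $P^2$ whose right-hand side is continuous and non-increasing in $P^2$, and is positive when $P=0<y$. This gives existence, positivity, uniqueness and the comparison principle. The same argument applies to $\zeta$. Since $g$ is non-decreasing, $P(\cdot+\eps)$ is a supersolution. Hence $P'\ge0$, and then $P\le g/a$.

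Let $s\ge1$. By \eqref{eq:N}, for each of the parameter pairs $(s\bar a,\bar r)$ and $(\bar a,s\bar r)$, the function $\bar P$ is a supersolution and $\bar P/s$ is a subsolution. This proves the four monotonicity properties, and continuity for $r>0$. As $r\to0$,
$$\int_0^y(g/a-P)=\tfrac14r^2P(y)^2+\int_0^yh(rP)\to0,$$
and since $P$ is monotone it converges to $g/a$ locally uniformly. Finally, $P(\cdot\,;1,r/a)/a$ is a supersolution for $(a,r)$ if $a\ge1$, and a subsolution if $a\le1$. So $H(y;a,r)/a$ lies between $H(y;1,r/a)$ and $H(y;1,r)$, which gives \eqref{eq:HE}.
\end{proof}

\begin{Lem}\label{lem:excess}
We have $H(\cdot\,;1,r)\ge r/\zeta$. For $0<y<y'$, set $\cE(r)=\int_y^{y'}E(z,r)dz$. If $0<r\le s$, then
\begin{gather}
\frac{\cE(r)}r\le\frac{\cE(s)}s+\frac s2,\qquad\frac{\cE(s)}{s^2}\le\frac{\cE(r)}{r^2}+\frac12,\label{eq:E1}\\
\frac{\cE(r)}r\le\int_y^{y'}\frac{dz}{\zeta(z)}+\sqrt{y/g(y)} .\label{eq:E2}
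\end{gather}
\end{Lem}
\begin{proof}
Write $P_r=P(\cdot\,;1,r)$. By \eqref{eq:wave},
\begin{equation}\label{eq:E}
E(\cdot,r)=\frac1g\Big[\frac{r^2}2P_r'+\theta r^{1+\alpha}P_r^\alpha\Big].
\end{equation}
Since $1/g$ is non-increasing, an integration by parts shows that
\begin{equation}\label{eq:parts}
0\le Q_1\le Q_2\quad\Longrightarrow\quad\int_y^{y'}\frac{Q_1'}g\le\int_y^{y'}\frac{Q_2'}g+\frac{Q_2(y)}{g(y)} .
\end{equation}
The two inequalities \eqref{eq:E1} follow from $rP_r\le sP_s\le sg$ and from $P_s\le P_r\le g$, respectively. Next, $rP_r$ is a subsolution of the equation for $\zeta$, so $rP_r\le\zeta$. We obtain \eqref{eq:E2} from \eqref{eq:parts}, because $(\frac12\zeta'+\theta\zeta^\alpha)/g=1/\zeta$ and $\zeta(y)\le2\sqrt{yg(y)}$.
\end{proof}

Now fix a level $y_0$ with $u:=G(y_0)\le1$. We measure the distance between levels with the {\it clock}
$$m(y)=\frac1u\int_{y_0}^yH_u(z)dz,\qquad H_u=H(\cdot\,;1,u).$$
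Until the end of Section \ref{ssect:proof}, no constant depends on $y_0$. By Lemma \ref{lem:wave}, for $y\le y'$ and $a\in[1/K,K]$,
\begin{gather}
G(y)-G(y')\le u\big(m(y')-m(y)\big),\label{eq:Gm}\\
K^{-1}\min(1,r/u)H_u\le H(\cdot\,;a,r)\le K\max(1,r/u)H_u .\label{eq:Hu}
\end{gather}

\begin{Lem}\label{lem:osc}
For $L\ge1$ and $\delta>0$, let $\omega_{\delta,L}(y)$ be the maximum of $|H(y;a,r)-H(y;a',r')|$ over $a,a'\in[1/K,K]$ and $r,r'\in[0,Lu]$ with $|a-a'|\le\delta$ and $|r-r'|\le\delta u$. Then $\omega_{\delta,L}$ is continuous and at most $KLH_u$. On any interval $I$ of clock length at most $R$,
$$\int_I\omega_{\delta,L}\le C(L,R)\sqrt\delta\,u .$$
\end{Lem}
\begin{proof}
The first bound follows from \eqref{eq:Hu}, so we may assume $2K\sqrt\delta\le1$. Changing $a$ into $a'$ changes $H$ by at most $C\delta H_u$. If $r,r'\ge\sqrt\delta u$, changing $r$ into $r'$ changes $H$ by at most $C\sqrt\delta H_u$. Otherwise $r,r'\le2\sqrt\delta u$, and by \eqref{eq:HE} the change is at most $KE(\cdot,2K\sqrt\delta u)$. The integral of this function is bounded by the first inequality of \eqref{eq:E1} with $s=u$.
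\end{proof}

\subsubsection{On the Hamilton--Jacobi equation}

We use the following classical facts (see \cite{B}). Let $F(s,x,p)$, $s\in[0,R]$, be bounded and uniformly continuous for bounded $p$, with
$$|F(s,x,p)-F(s,x',p)|\le C(1+|p|)|x-x'| .$$
Then bounded continuous sub- and supersolutions of $\partial_sv=F(s,x,\nabla v)$ obey the comparison principle. Every bounded Lipschitz initial value yields a bounded continuous solution, whose Lipschitz constant in $x$ is controlled by $C$, $R$ and that of the initial value.

With $v=\Theta/u$ and $s=\mathrm{const}-m(y)$, Equation \eqref{eq:HJ} takes this form, with $F=\cH(y,x,up)/H_u(y)$. Indeed $0\le F\le C(1+|p|)$ by \eqref{eq:Hu}. By Lemma \ref{lem:wave}, $\log H$ is $1$-Lipschitz in $\log a$ and in $\log r$. By ellipticity, $\log|\sigma(x)^\top p|$ is Lipschitz in $x$, uniformly in $p\ne0$. Hence a solution started from a bounded $\ell u$-Lipschitz function satisfies, on an interval of clock length $R$,
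\begin{equation}\label{eq:lip}
|\Theta(x,y)-\Theta(x',y')|\le L(R)\,u\,\big(|x-x'|+|m(y)-m(y')|\big).
\end{equation}

For a level $y_1$, let $\Theta^-$ and $\Theta^+$ be the solutions on $\bR^k\times(0,y_1]$ with
$$\Theta^-(x,y_1)=\eta(x)G(y_1),\qquad\Theta^+(x,y_1)=\etamax G(y_1).$$
Since $\cH\ge\eta/g$, with equality for $p=0$, the function $\eta G$ is a subsolution and $\etamax G$ is a supersolution. Therefore
$$\eta G\le\Theta^-\le\Theta^+\le\etamax G,\qquad\Theta^+-\Theta^-\le\etamax G(y_1).$$
As $y_1\to\infty$, $\Theta^-$ increases and $\Theta^+$ decreases to a common limit $\Theta$, which solves \eqref{eq:HJ}. Uniqueness follows by comparison from the level $y_1\to\infty$. Inequality \eqref{eq:strict} holds because $\Theta(x,y')+\eta(x)(G(y)-G(y'))$ is a subsolution. This proves the first part of Theorem \ref{thm:main}.

The clock length of $[y_0,\infty)$ may be infinite. The next lemma shows that only a bounded part of it matters. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

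\begin{Lem}\label{lem:memory}
There is $c>0$ such that, for $y_0\le y<y'\le y_1$ and all $x,x^*$,
\begin{equation}\label{eq:spread}
\Theta^-(x,y)\ge\eta(x^*)G(y')-\frac{\ell u|x-x^*|}{1+c\,(m(y')-m(y))} .
\end{equation}
Moreover, for all $\eps,\rho>0$ there is $R$ with the following property. For every $y_0$ with $u\le1$, one can choose $y_1>y_0$ such that $m(y_1)\le R$ and
$$\Theta^+(x,y_0)-\Theta^-(x,y_0)\le\eps u\qquad\text{for }|x|\le\rho .$$
\end{Lem}
\begin{proof}
Let $v$ be the right-hand side of \eqref{eq:spread} and $\mu\ge1$ the denominator in it. Where $v\ge0$ we have $-\partial_yv\le c\etamax H_u/\mu$. For $x\ne x^*$ we have $|\nabla v|\ge u/\mu$, so $\cH\ge c'H_u/\mu$ by \eqref{eq:Hu}. For $x=x^*$ we have $\partial_yv=0$. Thus $v^+$ is a subsolution for $c=c'/\etamax$. At the level $y'$ it is below $\eta G$, which proves \eqref{eq:spread}.

It suffices to prove the second statement with $C\eps$ in place of $\eps$. Take an integer $J\ge1/\eps$ and a point $x^*$ with $\eta(x^*)\ge\etamax-\eps$. Let $0=R_0<\dots<R_J=R$ be chosen below. If $m(\infty)\le R$, any $y_1>y_0$ with $G(y_1)\le\eps u$ will do. Otherwise put $z_j=m^{-1}(R_j)$ and $y_1=z_J$. There is $j<J$ with $G(z_j)-G(z_{j+1})\le\eps u$. With $\delta_j=\ell/(1+c(R_{j+1}-R_j))$, which we may assume to be at most $1$, \eqref{eq:spread} gives
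$$\Theta^-(x,z_j)\ge\etamax G(z_j)-(1+\etamax)\eps u-\delta_ju\langle x-x^*\rangle .$$
Let $\widehat\Theta\ge\Theta^+$ be the solution on $[y_0,z_j]$ started from the constant $\etamax G(z_j)$. By \eqref{eq:lip}, the positive part of
$$\widehat\Theta(x,y)-(1+\etamax)\eps u-\delta_ju\langle x-x^*\rangle-\int_y^{z_j}\omega_{C\delta_j,\,C(1+L(R_j))}$$
is a subsolution, so it stays below $\Theta^-$. By Lemma \ref{lem:osc}, at the level $y_0$,
$$\Theta^+-\Theta^-\le\big[(1+\etamax)\eps+\delta_j\langle x-x^*\rangle+C(R_j)\sqrt{\delta_j}\,\big]u .$$
We choose $R_1,R_2,\dots$ successively so large that, for each $j$, the last two terms in the bracket add up to at most $\eps$ on $\{|x|\le\rho\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssect:proof}

Fix a solution $(Y,Z)$. It need not be a function of $(t,X_t)$, so we work with its support. Let $\Sigma$ be the closure in $(0,T]\times\bR^k\times(0,\infty)$ of the set of points $(T-t,x,y)$ such that $(x,y)$ belongs to the support of the law of $(X_t,Y_t)$. By continuity, a.s.\ $(T-t,X_t,Y_t)\in\Sigma$ for all $t<T$.

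The bounds \eqref{eq:apriori} hold on $\Sigma$. For $\delta>0$ small and $\rho>0$, the points of $\Sigma$ with $\tau$ small enough also satisfy
\begin{equation}\label{eq:Sigma}
\tau\le(\etamax+\delta)G(y),\qquad\tau\ge(\eta(x)-\delta)G(y)\quad\text{if }|x|\le\rho .
\end{equation}
The first bound is \eqref{eq:rough}. For the second, take a smooth positive $\tilde\eta\le\eta-\delta/2$ that is constant outside a compact set and satisfies $\tilde\eta\ge\eta-\delta$ on $\{|x|\le\rho\}$. The drift of $V=\tau/\tilde\eta(X)$ is $-1/\tilde\eta(X)+O(\tau)$, so Lemma \ref{lem:apriori} applies near $T$.

\begin{Lem}\label{lem:contact}
Let $(\tau,x,y)\in\Sigma$. Let $\psi$ and $\Psi$ be $C^2$ near $x$ and $y$ respectively, with $\Psi'=-1/Q<0$. Put
$$r=|\sigma^\top\nabla\psi|(x),\qquad e=\big(B|\nabla\psi|+\tfrac12|{\rm tr}(\sigma\sigma^\top\nabla^2\psi)|\big)(x).$$
If $\tau-\psi-\Psi$ has a local maximum on $\Sigma$ at this point, then
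$$\cW_r[Q](y)+eQ(y)\ge g(y)/\eta(x)-\lmax .$$
If it has a local minimum, then $\cW_r[Q](y)-eQ(y)\le g(y)/\eta(x)$.
\end{Lem}
\begin{proof}
The process $\Delta=\psi(X)+\Psi(Y)-(T-t)$ has volatility $Z^\Delta=\sigma^\top\nabla\psi-Z/Q$. Eliminating $Z$ in It\^o's formula, we find that near the given point its drift is
$$\frac1Q\Big[\cW_{|\sigma^\top\nabla\psi|}[Q]+\lambda-\frac g\eta\Big]+b\cdot\nabla\psi+\tfrac12{\rm tr}(\sigma\sigma^\top\nabla^2\psi)+O\big(|Z^\Delta|+|Z^\Delta|^2\big).$$
Suppose that the conclusion fails. In the case of a minimum, replace $\Delta$ by $-\Delta$. Add a constant and the fourth powers of the distances to the given point in each of the three variables. In a small closed ball around this point, $\Delta$ is then a function that vanishes at the centre and is positive elsewhere on $\Sigma$. In this ball its drift is at most
$$-c+C(|Z^\Delta|+|Z^\Delta|^2)\le C'|Z^\Delta|^2 .$$
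So $1-\exp(-2C'\Delta)$ is a bounded supermartingale until the exit from the ball, which occurs before $T$. At the exit it is bounded below by a positive constant. But by the definition of $\Sigma$ we can start, at some deterministic time and with positive probability, arbitrarily close to the centre. This is a contradiction.
\end{proof}

The main step is the following comparison.

\begin{Prop}\label{prop:main}
For all $R,\rho,\eps>0$ there is $u_0>0$ such that, if $u\le u_0$ and $0<m(y_1)\le R$, then
$$\Theta^-(x,y_0)-\eps u\le\tau\le\Theta^+(x,y_0)+\eps u$$
for all $(\tau,x,y_0)\in\Sigma$ with $|x|\le\rho$.
\end{Prop}
\begin{proof}
We double the variables twice. The first maximum selects a wave. In the second, this wave is used to penalize the distance between the levels, so that no bound on $g'$ is needed.

\medskip\noindent{\it Step 1: the first maximum.} Let $I=\{y\le y_1:m(y)\ge-2\}$. On $I$ we have $G\le3u$ by \eqref{eq:Gm}, and $\Theta^\pm$ satisfy \eqref{eq:lip} with $L=L(R+2)$. A constant $C_1$, depending only on $L$, $\ell$ and $\sigma$, is fixed in Step 2. Let $\delta>0$ be small. The symbols $o$ and $O$ refer to $u\to0$ with $\delta$ fixed, uniformly in $y_1$. Put $\omega=\omega_{3C_1\delta,C_1}$ and
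$$\Gamma(y)=\int_y^{y_1}(\omega+\delta H_u)+5\etamax u\,\min(m(y),0)^2 .$$
Then $-\Gamma'>\omega$, and $\Gamma(y_0)\le C\sqrt\delta\,u$ with $C$ independent of $\delta$, by Lemma \ref{lem:osc}. For $(\tau,x,y)\in\Sigma$ with $\tau\le4\etamax u$ and $(x',y')\in\bR^k\times I$, define
$$\Phi_\pm=\pm\big(\tau-\Theta^\pm(x',y')\big)-\Gamma(y')-\frac u{2\delta}|x-x'|^2-\delta u\langle x'\rangle .$$
Let $M_\pm$ be the supremum of $\Phi_\pm$ under the constraint $\pm(y-y')\ge0$. We claim that, for small $u$,
\begin{equation}\label{eq:claim}
M_\pm\le(2+\ell^2)\delta u .
\end{equation}
The proposition follows by taking $x'=x$, $y=y'=y_0$ and $\delta$ small enough.

Suppose that \eqref{eq:claim} fails for one of the signs. Wherever $\Phi_\pm>0$, we have $m(y')>-1$ and $|x|,|x'|\le C/\delta$. Along a maximizing sequence $\tau$ stays away from $0$, because $\tau\ge\Phi_+$ in one case and $\tau\ge\etamin G(y_1)$ in the other. By \eqref{eq:apriori}, $y$ then stays in a compact subset of $(0,\infty)$. So $M_\pm$ is attained. Let $\bar x$ and $\bar x'$ be the space coordinates of a maximizer, and $\bar p=u(\bar x-\bar x')/\delta$. Maximality in $x'$ gives $|\bar p|\le(L+1)u$. We select the wave $\bar P=P(\cdot\,;\bar a,\bar r)$ with
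$$\bar a=\eta(\bar x)\pm2C_1\delta,\qquad\bar r=\big(|\sigma(\bar x)^\top\bar p|\pm C_1\delta u\big)^+,$$
and we set $S=S(y,y')=\int_y^{y'}dz/\bar P(z)$ and $\nu=u^{3/2}$.

\medskip\noindent{\it Step 2: the second maximum.} Consider
$$\widetilde\Phi_\pm=\Phi_\pm\mp\Pi(y,y')-u\big(|x-\bar x|^2+|x'-\bar x'|^2\big),$$
where $\Pi$ is $C^1$ in $y'$ and is specified in Steps 3 and 4. There we show that $\widetilde\Phi_\pm$ has a local maximum at a point such that
\begin{equation}\label{eq:good}
y'\text{ is interior to }I,\qquad\tau<4\etamax u,\qquad|x-\bar x|,\ |x'-\bar x'|<\delta^2 .
\end{equation}
Let us first draw the consequences. Fixing $(x',y')$, we see that $\tau-\psi(x)-\Pi(y,y')$ has a local maximum (sign $+$) or minimum (sign $-$) on $\Sigma$, where $\psi$ is quadratic. Fixing $(\tau,x,y)$, we get a test function for $\Theta^\pm$ at $(x',y')$, with some space gradient $p'$.

Both $\nabla\psi(x)$ and $p'$ are within $5\delta u$ of $\pm\bar p$, and $|\bar x-\bar x'|\le(L+1)\delta$. We can therefore fix $C_1\ge1$ such that:
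\begin{itemize}
\item $\eta(x)$ and $\eta(x')$ are within $C_1\delta$ of $\eta(\bar x)$;
\item $r=|\sigma^\top\nabla\psi|(x)$ and $|\sigma(x')^\top p'|$ are within $C_1\delta u$ of $|\sigma(\bar x)^\top\bar p|$;
\item $|\sigma(\bar x)^\top\bar p|\le C_1u/2$.
\end{itemize}
With $e$ as in Lemma \ref{lem:contact}, it follows that
\begin{equation}\label{eq:margin}
\pm(\bar a-\eta(x))\ge C_1\delta,\qquad\pm(\bar r-r)\ge0,\qquad e=O(u),\qquad r^2/\nu=O(\sqrt u).
\end{equation}
Moreover $|\cH(y',x',p')-1/\bar P(y')|\le\omega(y')$. The viscosity inequality for $\Theta^\pm$ reads $\pm(\partial_{y'}\Pi-\cH(y',x',p'))\ge-\Gamma'(y')>\omega(y')$. Hence
\begin{equation}\label{eq:first}
\pm\big(\bar P(y')\,\partial_{y'}\Pi(y,y')-1\big)>0 .
\end{equation}

\medskip\noindent{\it Step 3: the sign $+$.} Take $\Pi=(S^+)^2/(2\nu)$ and maximize $\widetilde\Phi_+$ over $m(y)\ge-2$, with no constraint on $y-y'$. The maximum is at least $M_+$, and it is attained as in Step 1.

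Let $\mu=(m(y')-m(y))^+$. The function $\Theta^++\Gamma$ is $Cu$-Lipschitz with respect to the clock, so $\Phi_+\le M_++Cu\mu$. Since $\bar r\ge\delta u$, \eqref{eq:Hu} gives $\Pi\ge c(\delta)\sqrt u\,\mu^2$. Thus at a maximizer
$$\Phi_+\ge M_+,\qquad\mu=O(\sqrt u),\qquad|x-\bar x|^2+|x'-\bar x'|^2=O(\sqrt u).$$
In particular $m(y')>-1$ and $m(y)>-2$, and then $\tau<4\etamax u$ by \eqref{eq:Sigma}. If $y'=y_1$, then \eqref{eq:Sigma} and \eqref{eq:Gm} would give
$$\Phi_+\le(\etamax+\delta)G(y)-\etamax G(y_1)\le\delta u+o(u)<M_+ .$$
So \eqref{eq:good} holds, and \eqref{eq:first} says that $S>\nu$.

Near $y$, the function $\Psi=\Pi(\cdot,y')$ is thus $C^2$. It corresponds to $Q=\chi\bar P$, with $\chi=\nu/S<1$ and $\chi'=\chi^2/(\nu\bar P)$. By \eqref{eq:N} and \eqref{eq:margin},
$$\cW_r[Q]+eQ\le\Big(1+e+\frac{r^2}{2\nu}\Big)\big(\bar P+N(\bar r)\big)\le\frac{(1+o(1))\,g(y)}{\eta(x)+C_1\delta} .$$
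Since $g(y)\ge g(\phi(3u))\to\infty$, this contradicts Lemma \ref{lem:contact}.

\medskip\noindent{\it Step 4: the sign $-$.} Now the levels $y<y'$ may be far from $y'$ for the clock, and $\Pi$ has to remain small at all of them. For $y\le y'$, define
$$\chi(z)=1+\frac1\nu\int_z^{y'}\frac g{\bar P^2},\qquad\Pi(y,y')=\int_y^{y'}\frac{dz}{\chi(z)\bar P(z)} .$$
For $y\ge y'$, put $\Pi=S-nS^2$, where $n$ is large. This function is $C^1$ in $y'$. For $y\le y'$, the Cauchy--Schwarz inequality and the identity $g/\bar P^2=-\nu\chi'$ give
$$0\le\Pi\le\Big(\int_y^{y'}\frac{g}{\chi^2\bar P^2}\Big)^{1/2}\Big(\int_y^{y'}\frac1g\Big)^{1/2}\le\sqrt{\nu\,G(y)}=O(u^{5/4}),$$
because $G(y)\le\tau/\etamin$.

Maximize $\widetilde\Phi_-$ over $y\le y_1+1$. The maximum is attained and is at least $M_-$. As $n\to\infty$ with $u$ fixed, a subsequence of maximizers converges to a point with $y\le y'$. At this point $\Phi_-\le M_-$, so that
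$$\Phi_-\ge M_--O(u^{5/4}),\qquad|x-\bar x|^2+|x'-\bar x'|^2=O(u^{1/4}).$$
In particular $m(y')>-1$ and $\tau<3\etamax u$. If $y'=y_1$, then \eqref{eq:Sigma} would give
$$\Phi_-\le\delta u+\ell u|x-x'|-\frac u{2\delta}|x-x'|^2\le(1+\ell^2/2)\delta u,$$
which is impossible. Hence, for some large $n$, a maximizer satisfies \eqref{eq:good} and $y<y_1+1$.

If $y\ge y'$, then $\bar P(y')\partial_{y'}\Pi=1-2nS\ge1$, which contradicts \eqref{eq:first}. So $y<y'$, and $\Psi=\Pi(\cdot,y')$ corresponds to $Q=\chi\bar P$ with $\chi\ge1$. Since $N(\chi r)\ge\chi N(\bar r)$, \eqref{eq:N} and \eqref{eq:margin} give
$$\cW_r[Q]-eQ\ge\chi g\Big[\frac{1-e}{\bar a}-\frac{r^2}{2\nu}\Big]>\frac{g(y)}{\eta(x)}$$
for small $u$. This contradicts Lemma \ref{lem:contact}, and \eqref{eq:claim} is proved.
\end{proof}

We can now conclude. Given $\eps$ and $\rho$, take $R$ from Lemma \ref{lem:memory} and then $u_0\le1$ from Proposition \ref{prop:main}. Let $(\tau,x,y_0)\in\Sigma$ with $|x|\le\rho$ and $\tau\le\etamin u_0$, so that $u\le u_0$. Choose $y_1$ as in Lemma \ref{lem:memory}. Since $\Theta^-\le\Theta\le\Theta^+$,
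$$|\tau-\Theta(x,y_0)|\le2\eps u\le2\eps\tau/\etamin .$$
As the paths of $X$ are bounded, Theorem \ref{thm:main} follows.

\subsection{The three regimes: proof of Theorem \ref{thm:regimes}}

By Theorem \ref{thm:main}, it suffices to study $\Theta(x,y)/G(y)$ as $y\to\infty$, locally uniformly in $x$.

\medskip\noindent{\it Sufficiency in} (i). Suppose that $D_{1/2}(u)\to0$. By \eqref{eq:E2}, for every $C>1$,
\begin{equation}\label{eq:small}
\int_{\phi(Cu)}^{\phi(u/C)}E(z,Cu)\,dz=o(u).
\end{equation}
By \eqref{eq:HE}, the function $\eta(x)G(y)+\etamax\int_y^\infty E(z,CG(z))dz$ is a supersolution of \eqref{eq:HJ} for $C$ large. Summing \eqref{eq:small} over dyadic values of $u$ shows that the integral is $o(G(y))$. Hence $\Theta/G\to\eta$.

\medskip\noindent{\it Necessity in} (i). Suppose that $D_{1/2}(u)\ge d_0>0$ along a sequence $u\to0$, and let $[y,y']=[\phi(u),\phi(u/2)]$. Since $H(\cdot\,;1,r)\ge r/\zeta$, we have $\cE(u/d_0)\ge u/2$. By \eqref{eq:E1}, for fixed $c\le1/d_0$ and small $u$,
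$$\cE(cu)\ge c^2d_0^2u/4 .$$
Let $\varphi$ be smooth, with values in $[0,1]$ and compact support in $\{\nabla\eta\ne0\}$. For $s\in(0,\etamin]$ and $z\in[y,y']$, put
$$v(x,z)=\eta(x)G(z)+s\,\varphi(x)\int_z^{y'}E(\cdot,cu).$$
Fix $c$ small, then $c'$ small, and choose $s$ such that $s\cE(cu)=c'u$. Since $G(z)\ge u/2$, we have $|\sigma^\top\nabla v|\ge Kcu$ on the support of $\varphi$. By \eqref{eq:HE}, $v$ is a subsolution. Hence $\Theta\ge(\eta+c'\varphi)G$ at a sequence of levels tending to infinity. The continuous process $Y$ visits all but finitely many of them, at times tending to $T$. Taking countably many $\varphi$ completes the proof.

\medskip\noindent{\it Proof of} (ii). For $s\ge0$, let
$$\Lambda(\pi)=\pi+\tfrac12c_1(s\pi)^2+c_2(s\pi)^{1+\alpha},$$
and put $H_\infty(a,s)=1/\pi_\infty$, where $\Lambda(\pi_\infty)=1/a$. We claim that, locally uniformly in $(a,s)$,
\begin{equation}\label{eq:limitH}
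g(y)H(y;a,sG(y))\to H_\infty(a,s)\qquad\text{as }y\to\infty .
\end{equation}
By monotonicity in $(a,s)$ it is enough to prove pointwise convergence, and the case $s=0$ is trivial. Let $u=G(y)$ and $\pi=P(\cdot\,;a,su)/g\in(0,1/a]$. For $y$ large, on the interval where $u\le G\le(1+\eps)u$, \eqref{eq:wave} becomes
$$\frac{s^2u^2}4\,\frac{d(\pi^2)}{d(-G)}=\frac1a-\Lambda(\pi)+O(\eps).$$
Since $\Lambda'\ge1$, as long as $|\pi-\pi_\infty|\ge C\eps$ the function $\pi^2$ moves towards $\pi_\infty^2$ at speed at least $c\eps/u^2$. The interval has length $\eps u$. So $|\pi(y)-\pi_\infty|\le C\eps$ for small $u$, which proves \eqref{eq:limitH}.

Equation \eqref{eq:w} is equivalent to $w=H_\infty(\eta,|\sigma^\top\nabla w|)$. This Hamiltonian inherits the regularity in $x$ of $\cH$, and it is coercive in the gradient. The functions $\eta$ and $\etamax$ are a sub- and a supersolution. Hence there is a unique solution $w$ between them, and it is Lipschitz \cite{B}. By \eqref{eq:limitH}, $(w+\eps)G$ and $(w-\eps)G$ are a super- and a subsolution of \eqref{eq:HJ} at high levels. Thus $\Theta/G\to w$. Finally, if $\eta$ is $C^1$ and $w(x)=\eta(x)$, then $\eta$ touches $w$ from below at $x$, and the supersolution inequality forces $\nabla\eta(x)=0$.

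\medskip\noindent{\it Proof of} (iii). Apply \eqref{eq:spread} with $y=y_0=\phi(u)$ and $y'=\phi(\kappa u)$. By Lemma \ref{lem:excess}, $m(y')\ge D_\kappa(u)\to\infty$. So $\liminf\Theta/G\ge\kappa\eta(x^*)$ locally uniformly, for all $\kappa<1$ and all $x^*$. Since $\Theta\le\etamax G$, the proof is complete.

\section{Some extensions}\label{sect:ext}

\subsection{The It\^o case}

We now drop \ref{H} and suppose that $1/\eta$ is an It\^o process whose drift and volatility are bounded by a constant $B>0$. The volatility may be degenerate and path-dependent.

\begin{Thm}\label{thm:ito}
Under {\rm\ref{A1}} to {\rm\ref{A3}}, every solution of \eqref{eq:bsde} has the following properties, the limits being in $L^\infty$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $D_{1/2}(u)\to0$ as $u\to0$, then $\eta_tG(Y_t)/\tau\to1$.
\item If $\theta=0$ and $G(y)^{3/2}g(y)/y\to0$ as $y\to\infty$, then $Y_t/\phi(\tau/\eta_t)\to1$ and $Y_t/\phi(A_t)\to1$.
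\end{enumerate}
\end{Thm}
\begin{proof}
Lemma \ref{lem:apriori} gives $G(Y_t)\le\tau/\eta_t+B\tau^2/2$. For the converse bound let $V=\tau/\eta-B\tau^2/2$. Its drift is at least $-1/\eta$, and $|Z^V|\le B\tau$. Fix a small $\tau_0$. Put $\tau_j=2^{-j}\tau_0$ and $r_j=KB\tau_j$, and let $e_j$ be the $L^\infty$ norm of $(V-G(\widetilde Y))^+$ at time $T-\tau_j$. For $\tau\in[\tau_{j+1},\tau_j]$, \eqref{eq:apriori} and $g(\infty)=\infty$ show that $\widetilde Y$ stays in $I_j=[\phi(K\tau_j),\phi(\tau_j/K)]$. On $I_j$, define
$$S(y)=G(y)+\int_y^{\phi(\tau_j/K)}E(z,r_j)dz .$$
Then $S\ge G$, and $S'=-1/\bar P$ for the wave $\bar P=P(\cdot\,;1,r_j)$. The drift of $\widetilde Y$ is at least $g(\widetilde Y)/\eta-h(|Z|)$. By It\^o's formula and \eqref{eq:N}, the drift of $\Delta=V-S(\widetilde Y)-e_{j+1}$ is at least
$$\frac1{\bar P}\Big[\frac{N(r_j)}\eta-N\Big(\frac{|Z|}{\bar P}\Big)\Big].$$
Now $|Z|/\bar P\le r_j/K+|Z^\Delta|$ and $N(r_j/K)\le N(r_j)/\eta$. Lemma \ref{lem:comp} thus gives $\Delta\le0$, so that $e_j\le e_{j+1}+\int_{I_j}E(\cdot,r_j)$. As $e_j\to0$, at time $t=T-\tau_0$ we obtain
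\begin{equation}\label{eq:sum}
G(\widetilde Y_t)\ge\frac{\tau_0}{\eta_t}-\frac{B\tau_0^2}2-\sum_{j\ge0}\int_{I_j}E(z,r_j)dz .
\end{equation}
Statement (i) follows from \eqref{eq:small} and \eqref{eq:rough}.

The hypothesis of (ii) says that $(\log\phi)'(v)=o(v^{-3/2})$ as $v\to0$. It implies that $\log\phi(v)$ and $\log g(\phi(v))$ are $o(v^{-1/2})$. By \eqref{eq:E}, and \eqref{eq:parts} with $Q_2=g$,
$$\int_{I_j}E(z,r_j)dz\le\frac{r_j^2}2\big(1+\log g(\phi(\tau_j/K))\big)=o(\tau_j^{3/2}).$$
So \eqref{eq:sum} yields
$$\phi\big(\tau/\eta_t+B\tau^2/2\big)\le Y_t\le\phi\big(\tau/\eta_t-o(\tau^{3/2})\big)+\lmax\tau .$$
Since $A_t=\tau/\eta_t+O(\tau^2)$, the bound on $(\log\phi)'$ gives both limits.
\end{proof}

If $|v\phi''(v)/\phi'(v)|\le C$ near $0$, as in \cite{GP}, then $v|\phi'(v)|\le2^Cv|\phi'(2v)|\le2^C\phi(v)$. So $Gg/y$ is bounded and (ii) applies, without concavity. It also applies to the logarithmic generator with $q>3$.

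\subsection{Liquidation under model uncertainty}

Let $g(y)=y^{1+\beta}/\beta$, $p=1+1/\beta$ and $\theta>0$. We consider the model of \cite{HXZ}, with bounded Girsanov kernels. A strategy is a bounded, adapted, absolutely continuous process $\Xi$ with a given $\Xi_0>0$ and $\Xi_T=0$. For a bounded progressively measurable $\vartheta$, let $\bE^\vartheta$ be the expectation under which $W$ has drift $\vartheta$. The cost \eqref{eq:cost} is replaced by
$$J(\Xi,\vartheta)=\bE^\vartheta\int_0^T\Big(\eta_t^{p-1}|\dot\Xi_t|^p+\big(\lambda_t-h^*(\vartheta_t)\big)|\Xi_t|^p\Big)dt .$$
For $\alpha=1$, $h^*(\vartheta)=|\vartheta|^2/(4\theta)$ is the entropic penalty.

\begin{Prop}\label{prop:liq}
Assume {\rm\ref{A1}}, and let $Y$ be the solution constructed in Proposition \ref{prop:exist}. Then $\inf_\Xi\sup_\vartheta J(\Xi,\vartheta)=Y_0\Xi_0^p$, and
$$\Xi_t^*=\Xi_0\exp\Big(-\int_0^t\frac{Y_s^\beta}{\eta_s}ds\Big)$$
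is optimal. Under {\rm\ref{H}}, a.s.
$$\lim_{t\to T}\frac{\log\Xi^*_t}{\log(T-t)}=\begin{cases}1&\text{if }\beta>\alpha,\\ w(X_T)/\eta(X_T)&\text{if }\beta=\alpha,\\ \etamax/\eta(X_T)&\text{if }\beta<\alpha.\end{cases}$$
\end{Prop}
\begin{proof}
Since $Y^\beta\ge\etamin/\tau$, $\Xi^*$ is a strategy. Under $\bE^\vartheta$, the sum of $Y|\Xi|^p$ and the accumulated cost has drift
$$|\Xi|^p\big[\vartheta\cdot Z-h^*(\vartheta)-h(|Z|)\big]+\Big[\eta^{p-1}|\dot\Xi|^p+pY|\Xi|^{p-1}{\rm sgn}(\Xi)\dot\Xi+\frac{g(Y)}\eta|\Xi|^p\Big].$$
The first bracket is non-positive. The second is non-negative by Young's inequality, and vanishes for $\Xi^*$. For $\Xi^*$ we thus have a local supermartingale that is bounded below, so $J(\Xi^*,\vartheta)\le Y_0\Xi_0^p$.

For any strategy $\Xi$, repeat the computation with $(Y^n,Z^n)$ and with the maximizer $\vartheta^n$ in the definition of $h_n(Z^n)$. The first bracket now vanishes. Since $Y^n$ and $\Xi$ are bounded and $\Xi_T=0$, localization gives $J(\Xi,\vartheta^n)\ge Y_0^n\Xi_0^p$. Letting $n\to\infty$ proves optimality. The limits follow from \eqref{eq:power}.
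\end{proof}

\section{Summary}

Under \ref{A1} to \ref{A3}, we have obtained the following for every solution of \eqref{eq:bsde}.
\begin{itemize}
\item Under \ref{H}, $T-t\sim\Theta(X_t,Y_t)$, where $\Theta$ solves \eqref{eq:HJ}. No further condition on $f$ is needed.
\item The local law $T-t\sim\eta_tG(Y_t)$ holds for all such models if and only if $D_{1/2}(u)\to0$. In that case it also holds whenever $1/\eta$ is an It\^o process with bounded coefficients.
\item For critical generators $\eta(X_T)$ is replaced by the profile $w(X_T)$ of \eqref{eq:w}, and for weaker ones by $\sup\eta$.
\end{itemize}
The law \eqref{eq:law} determines $G(Y_t)$ to leading order. We have not treated its rate of convergence, nor degenerate factors outside the local regime.

\end{document}
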